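\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmi}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem*{remi}{Remark}

\newcommand{\HH}{{\mathbb H}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Compl}{\mathit{Compl}}

\title[Generic twistor paths for complex tori]{A short proof of generic twistor path connectivity for complex tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buskin and Izadi proved that two complex tori of dimension $2n$ whose periods lie in the same component of the period domain are joined by a generic chain of twistor lines, and that these lines are complex curves of Pl\"ucker degree $2n$. We give a short proof, using linear algebra and Baire's theorem. It rests on the observation that two complex structures whose product has no real eigenvalue both anticommute with a canonical third one. The same observation handles the loci where a fixed class has type $(1,1)$, and leads to a uniform bound: a generic chain never needs more than four lines.
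\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A {\it hyperk\"ahler structure} on a Riemannian manifold consists of parallel orthogonal complex structures $I,J,K$ with $IJ=-JI=K$. Every point of the {\it twistor sphere}
\[
S(I,J)=\{aI+bJ+cK \mid a^2+b^2+c^2=1\}
\]
is then a complex structure too. When the manifold is a torus of real dimension $4n$, this sphere lies in the period domain $\Compl$ of complex tori of dimension $2n$, where it is called a {\it twistor line}. The domain $\Compl$ is open in the Grassmannian $Gr(2n,4n)$ and has two connected components $\Compl^{\pm}$.

A {\it twistor path} from a period $A$ to a period $B$ is a finite sequence of twistor lines, each meeting the next, with $A$ on the first and $B$ on the last. A period is {\it generic} if its torus has N\'eron--Severi group zero, and a path is {\it generic} if consecutive lines meet only in generic periods. No condition is put on $A$ and $B$.

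For irreducible holomorphic symplectic manifolds, connectivity by twistor lines is a step in Verbitsky's global Torelli theorem \cite{V}; see also \cite{H}. The counterpart for tori is the main theorem of Buskin and Izadi.

\begin{thmi}[{\cite[Theorem 1]{BI}}]\label{main}
\leavevmode
\begin{enumerate}
\item Every twistor sphere of a torus is a one-dimensional complex submanifold of $\Compl$, and has degree $2n$ in the Pl\"ucker embedding.
\item Any two periods in the same component of $\Compl$ are joined by a generic twistor path.
\end{enumerate}
\end{thmi}

Our purpose is to give a simpler proof. The method also yields the second theorem of \cite{BI}. Let $\Omega$ be a real alternating form with kernel of dimension $2n_0$, let $G_\Omega^0$ be the identity component of its automorphism group $G_\Omega$, and let $\Compl_\Omega$ be the set of periods for which $\Omega$ has type $(1,1)$. Each $I\in\Compl_\Omega$ gives a hermitian form $h_I(u,v)=\Omega(u,Iv)-i\Omega(u,v)$. Write $(n_+,n_-,n_0)$ for its signature and $U(n_+,n_-,n_0)$ for its automorphism group.

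\begin{thmi}[{cf.\ \cite[Theorem 2]{BI}}]\label{omega}
\leavevmode
\begin{enumerate}
\item Two points of $\Compl_\Omega\cap\Compl^\pm$ lie in the same connected component if and only if their signatures agree. Each component is a complex submanifold of $\Compl$, diffeomorphic to $G^0_\Omega/U(n_+,n_-,n_0)$. If $n_0>0$, each of the $2n+1-n_0$ possible signatures occurs in both $\Compl^+$ and $\Compl^-$. If $n_0=0$, each occurs in exactly one of them, according to the parity of $n_-$.
\item A component contains a twistor line if and only if $n_+=n_-$, which requires $n_0$ to be even. Any two points of such a component are joined by a twistor path inside it.
\end{enumerate}
\end{thmi}

\begin{remi}
The statement in \cite{BI} allows every signature in both $\Compl^+$ and $\Compl^-$ even when $n_0=0$. That case needs the correction made above, because the automorphisms of a nondegenerate $\Omega$ preserve orientation.
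\end{remi}

The argument of \cite{BI} does not bound the length of a path. One more piece of linear algebra, not needed for the theorems above, gives the following.

\begin{thmi}\label{four}
The generic path in Theorem \ref{main} can be chosen to have at most four lines.
\end{thmi}

We now compare the two proofs of Theorem \ref{main}(2). In \cite{BI}, nearby periods are joined by three lines, found implicitly from a transversality property of three stabilizer subgroups of $GL_{4n}(\RR)$. Most of the work goes into making the two joints generic simultaneously. It involves the analytic structure of the union of the lines through a point, a codimension estimate, a description of the fibers of a family of submersions, and two mutually inverse maps on suitably shrunk neighborhoods. Buskin \cite{B} extended the connectivity argument, without genericity, to a class of noncompact curves. We know of no other proof of the generic statement.

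Here all of this is replaced by a formula. If $AB$ has no real eigenvalue, its eigenspaces define a complex structure $A*B$ that anticommutes with both $A$ and $B$, and so gives a path of two lines from $A$ to $B$. The hypothesis is open. Hence, in a path built from such pieces, every second joint can be moved freely while the ends stay fixed, and the formula supplies the remaining joints. A single application of Baire's theorem then makes all the joints generic.

Several ingredients are borrowed. Passing from local to global connectivity through open equivalence classes, and avoiding countably many Hodge loci, are as in \cite{V,H,BI}. The complex structure attached to an operator without real eigenvalues is standard; see \cite{M,CGN} for its use with great circle fibrations. A relative of $A*B$ is the commutator $AB-BA$, which also anticommutes with $A$ and $B$ and is familiar in bihermitian geometry \cite{Hi}. Lemma \ref{move} is a form of \cite[Lemma 3.3]{BI}, with a different proof. Section \ref{sec-degree} is a variant of the tensor product argument that \cite[Remarks 1.9 and 4.3]{BI} attributes to a referee. Paragraphs \ref{par-comp} and \ref{par-lines} essentially follow \cite[Section 5]{BI}.

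The paper is organized as follows. Section \ref{sec-setup} fixes notation. Section \ref{sec-paths} constructs twistor paths and Section \ref{sec-generic} makes them generic, which proves Theorem \ref{main}(2). Section \ref{sec-degree} proves Theorem \ref{main}(1). Theorems \ref{omega} and \ref{four} are proved in Sections \ref{sec-omega} and \ref{sec-four}.

\section{Periods and twistor spheres}\label{sec-setup}

\subsection{}
Fix a lattice $\Gamma$ of rank $4n$, $n\geq1$, and put $V_\RR=\Gamma\otimes\RR$, $V_\CC=\Gamma\otimes\CC$. Then
\[
\Compl=\{I\in \operatorname{End}(V_\RR)\mid I^2=-1\}.
\]
It is a complex manifold through the open embedding $I\mapsto W_I=\ker(I-i)\subset V_\CC$ into $Gr(2n,V_\CC)$. The group $GL(V_\RR)$ acts on it by conjugation, transitively and by biholomorphisms, with connected stabilizer $GL_{2n}(\CC)$. So there are two components, distinguished by the orientation that $I$ induces on $V_\RR$.

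\subsection{}\label{par-spheres}
A hyperk\"ahler metric on a complex torus is Ricci-flat. By Bochner's theorem the constant $1$-forms are parallel, so $I,J,K$ are constant. Conversely, anticommuting $I,J\in\Compl$ generate a finite group and hence preserve a flat metric. Thus the twistor lines are exactly the spheres $S(I,J)$ with $I,J\in\Compl$ anticommuting. Since $(V_\RR,I)\cong\CC^{2n}\cong\HH^n$, every $I$ anticommutes with some $J$. This $J$ lies in the component of $I$, because $S(I,J)$ is connected.

\subsection{}\label{par-generic}
For an alternating form $\Omega$ on $V_\RR$ we have the closed set
\[
\Compl_\Omega=\{I\in\Compl\mid \Omega(Iu,Iv)=\Omega(u,v)\text{ for all }u,v\}.
\]
By the Lefschetz $(1,1)$ theorem, $I$ is generic if and only if $I\notin\Compl_\Omega$ for each of the countably many $\Omega\neq0$ that are integral on $\Gamma$.

Two nonproportional points of a twistor line generate its algebra of quaternions, and so determine the line. Distinct lines through $I$ therefore meet only in $\pm I$, and $-I$ is generic whenever $I$ is. So if each line of a path shares one generic period with the next, the path is generic once immediate repetitions of a line are deleted.

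\section{Twistor paths from skew pairs}\label{sec-paths}

In this section we join any two periods of a component by an explicit kind of twistor path.

\subsection{}
Call two complex structures $A,B$ on a real vector space {\it skew} if $AB$ has no real eigenvalue. This is an open condition on the pair, and it is symmetric because $BA=(AB)^{-1}$. Anticommuting complex structures are skew, since they satisfy $(AB)^2=-1$.

For a skew pair, split the complexified space as $E_+\oplus E_-$, where $E_\pm$ is the sum of the generalized eigenspaces of $AB$ for the eigenvalues $\lambda$ with $\pm\operatorname{Im}\lambda>0$. Define
\[
A*B=i\ \text{ on }E_+,\qquad A*B=-i\ \text{ on }E_-.
\]

\begin{lem}\label{star}
The operator $A*B$ is a real complex structure that anticommutes with $A$ and with $B$. It depends continuously on the skew pair $(A,B)$, and for every real invertible $g$
\begin{equation}\label{equiv}
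(gAg^{-1})*(gBg^{-1})=g(A*B)g^{-1}.
\end{equation}
\end{lem}

\begin{proof}
Complex conjugation exchanges $E_+$ and $E_-$, so $A*B$ is real. Its square is $-1$. Next,
\[
A(AB)A^{-1}=B(AB)B^{-1}=BA=(AB)^{-1},
\]
and $\lambda\mapsto\lambda^{-1}$ exchanges the upper and lower half-planes. So $A$ and $B$ both exchange $E_+$ and $E_-$, which means that they anticommute with $A*B$.

The projection onto $E_+$ along $E_-$ is $\frac1{2\pi i}\oint(z-AB)^{-1}dz$, taken over a contour in the upper half-plane that surrounds the eigenvalues lying there. The same contour serves for all nearby pairs, which gives continuity. Formula \eqref{equiv} is immediate from the definition.
\end{proof}

\subsection{}
A {\it skew chain of length $m$} is a sequence of periods $I_0,\dots,I_m$, with $m\geq2$, in which each term is skew to the next. Put $J_k=I_{k-1}*I_k$. By Lemma \ref{star}, neighbors in the sequence
\begin{equation}\label{path}
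I_0,\ J_1,\ I_1,\ J_2,\ \dots,\ I_{m-1},\ J_m,\ I_m
\end{equation}
anticommute. The $2m$ lines they span form a twistor path from $I_0$ to $I_m$. We call the terms of \eqref{path} other than $I_0$ and $I_m$ its {\it joints}.

\begin{lem}\label{chain}
Let $X\subset\Compl$ be connected, and suppose that each point of $X$ anticommutes with some point of $X$. Then any two points of $X$ are the ends of a skew chain in $X$. In particular this holds for $X=\Compl^\pm$.
\end{lem}

\begin{proof}
Being the ends of a skew chain in $X$ is a symmetric and transitive relation. Given $A\in X$, take $C\in X$ anticommuting with $A$. Then $A,C,A'$ is a skew chain for all $A'$ in a neighborhood of $A$ in $X$. So we have an equivalence relation with open classes, and there is only one class. For $X=\Compl^\pm$ the hypothesis was checked in Paragraph \ref{par-spheres}.
\end{proof}

\section{Making the paths generic}\label{sec-generic}

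By Lemma \ref{chain}, Theorem \ref{main}(2) follows from the next statement.

\begin{prop}\label{generic}
The ends of a skew chain of length $m$ are joined by a generic path of at most $2m$ twistor lines.
\end{prop}

\subsection{}
We first move a single period off a single locus $\Compl_\Omega$.

\begin{lem}\label{move}
Let $I,J\in\Compl$ anticommute and let $\Omega\neq0$. There are $g\in GL(V_\RR)$ arbitrarily close to $1$ and commuting with $I$ such that $gJg^{-1}\notin\Compl_\Omega$.
\end{lem}

\begin{proof}
Otherwise the identity
\[
\Omega(gJu,gJv)=\Omega(gu,gv)\qquad(u,v\in V_\RR)
\]
holds for all $g$ near $1$ in the vector space of $I$-linear endomorphisms. It is polynomial in $g$, so it holds for every $I$-linear $g$, invertible or not.

Fix $u\ne0$. The vectors $u,Iu,Ju,IJu$ are linearly independent, since $\HH$ is a division algebra. Hence $x=gu$ and $y=gJu$ can be prescribed arbitrarily. Taking $v=IJu$, so that $Jv=Iu$, we get
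\[
\Omega(y,Ix)=\Omega(x,Iy).
\]
Taking $v=Iu$ and $y=0$, we get $\Omega(x,Ix)=0$. The bilinear form $\Omega(\cdot,I\cdot)$ is thus both symmetric and alternating. So it vanishes, contrary to $\Omega\neq0$.
\end{proof}

\subsection{Proof of Proposition \ref{generic}}
Fix the ends $I_0,I_m$. The tuples $(I_1,\dots,I_{m-1})$ that complete them to a skew chain form a nonempty open subset $U$ of the manifold $\Compl^{m-1}$. Each joint of \eqref{path} is a continuous function on $U$. For a given joint and a given $\Omega\neq0$, let $Z\subset U$ be the closed set on which that joint lies in $\Compl_\Omega$. We claim that one can leave $Z$ by an arbitrarily small move from any of its points.

If the joint is $I_k$, conjugate $I_k$ by an element $g$ near $1$ that commutes with $J_k$, and keep the other entries of the tuple. By Lemma \ref{move}, a suitable $g$ takes $I_k$ out of $\Compl_\Omega$.

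If the joint is $J_k=I_{k-1}*I_k$, then at least one of $I_{k-1},I_k$ is not an end, because $m\geq2$. Conjugate that entry by an element $g$ near $1$ that commutes with the other one. By \eqref{equiv} this replaces $J_k$ by $gJ_kg^{-1}$. By Lemma \ref{move}, a suitable $g$ takes it out of $\Compl_\Omega$.

So each $Z$ is nowhere dense. By Baire's theorem, the countably many sets $Z$ with $\Omega$ integral do not cover $U$. At a point outside them all joints are generic, and Paragraph \ref{par-generic} finishes the proof. \qed

\section{Twistor lines as rational normal curves}\label{sec-degree}

Here we prove Theorem \ref{main}(1). Both assertions come from one parametrization.

\subsection{}
Let $I,J\in\Compl$ anticommute and put $W=W_I$. Then $JW$ is the $(-i)$-eigenspace of $I$, so $(s,t)\otimes w\mapsto sw+tJw$ identifies $\CC^2\otimes W$ with $V_\CC$. Under this identification $aI+bJ+cK$ acts on the first factor alone, by the matrix
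\[
\begin{pmatrix} ia&-b-ic\\ b-ic&-ia\end{pmatrix}.
\]
For $a^2+b^2+c^2=1$, the $i$-eigenline of this matrix is $[s:t]=[i(1+a):b-ic]$, read as $[0:1]$ when $a=-1$. This is a stereographic projection, so it is a diffeomorphism $S(I,J)\cong\PP^1$. In this coordinate the inclusion of $S(I,J)$ in $Gr(2n,V_\CC)$ is the holomorphic map
\[
[s:t]\longmapsto (s+tJ)W.
\]

\subsection{}
Let $w_1,\dots,w_{2n}$ be a basis of $W$. The Pl\"ucker vector of $(s+tJ)W$ is
\[
(sw_1+tJw_1)\wedge\dots\wedge(sw_{2n}+tJw_{2n})=\sum_{k=0}^{2n}s^{2n-k}t^k\,\xi_k .
\]
Here $\xi_k$ is a signed sum of $\binom{2n}{k}$ distinct basis vectors of the summand $\Lambda^{2n-k}W\otimes\Lambda^kJW$ of $\Lambda^{2n}V_\CC$. So $\xi_0,\dots,\xi_{2n}$ are linearly independent, and our map is the Veronese embedding of $\PP^1$ of degree $2n$. This completes the proof of Theorem \ref{main}. \qed

\section{Twistor paths in $\Compl_\Omega$}\label{sec-omega}

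In this section we prove Theorem \ref{omega}. We use two reformulations of the condition $I\in\Compl_\Omega$:
\begin{itemize}
\item[(a)] $\Omega(Iu,v)+\Omega(u,Iv)=0$ for all $u,v$;
\item[(b)] the complex bilinear extension of $\Omega$ vanishes on $W_I\times W_I$.
\end{itemize}
For (a), replace $v$ by $Iv$ in the definition. For (b), evaluate the definition on $V_\CC=W_I\oplus\overline{W_I}$. Condition (a) is linear in $I$. So if $I,J\in\Compl_\Omega$ anticommute, then $IJ$ also preserves $\Omega$ and the whole line $S(I,J)$ lies in $\Compl_\Omega$.

\subsection{The components}\label{par-comp}
The real part of $h_I$ is a symmetric form that varies continuously with $I\in\Compl_\Omega$ and has constant rank. Hence the signature is locally constant, as is the orientation. Let $X$ be a nonempty set consisting of all points of $\Compl_\Omega$ with a given signature and orientation. It is open and closed in $\Compl_\Omega$.

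For $I\in\Compl_\Omega$, diagonalizing $h_I$ gives a complex basis $e_1,\dots,e_{2n}$ of $(V_\RR,I)$ such that the planes $\langle e_k,Ie_k\rangle$ are mutually $\Omega$-orthogonal and
\[
\varepsilon_k:=\Omega(e_k,Ie_k)\in\{1,-1,0\}.
\]
By matching such bases, any two periods of equal signature are conjugate under some $g\in G_\Omega$, and $\det g>0$ exactly when their orientations agree. With $V_0=\ker\Omega$, the group $G_\Omega$ consists of the block triangular matrices with diagonal blocks in $GL(V_0)$ and in the connected group $Sp(V_\RR/V_0)$. Thus $G_\Omega^0=\{g\in G_\Omega\mid\det g>0\}$, and $X$ is a single $G^0_\Omega$-orbit, with stabilizer $U(n_+,n_-,n_0)$. In particular $X$ is a connected component. By (b) it is a complex analytic subset of $\Compl$. It has a smooth point, so by homogeneity it is a complex submanifold.

To see which signatures occur, write $V_\RR$ as an $\Omega$-orthogonal sum of $2n$ planes, $n_0$ of which span $V_0$. Any choice of complex structures on the planes has determinant $1$ on each, and so gives a point of $\Compl_\Omega$. Changing its sign on one plane reverses the orientation and changes the sign of the corresponding $\varepsilon_k$. So all signatures occur, and with both orientations if $n_0>0$. If $n_0=0$, then $G_\Omega=G_\Omega^0$, so the signature determines the orientation, which alternates with $n_-$. This proves part (1).

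\subsection{Existence of lines}\label{par-lines}
If $S(I,J)\subset X$, then
\[
h_I(Ju,Ju)=\Omega(Ju,IJu)=-\Omega(Ju,JIu)=-h_I(u,u),
\]
so $n_+=n_-$. Conversely, suppose $n_+=n_-$ and take any $I\in X$. As $n_0=2n-2n_+$ is even, the basis above can be ordered so that $\varepsilon_{n+k}=-\varepsilon_k$ for $k\leq n$. Define an $I$-antilinear complex structure $J$ by $Je_k=e_{n+k}$ and $Je_{n+k}=-e_k$. It permutes the planes, and $\Omega(Je_k,JIe_k)=\varepsilon_k$ for all $k\leq 2n$. So $J\in\Compl_\Omega$, and the connected set $S(I,J)$ lies in $X$.

\subsection{Connectivity}
Suppose $n_+=n_-$. By Paragraph \ref{par-lines} and Lemma \ref{chain}, any two points of $X$ are the ends of a skew chain in $X$. It suffices to show that $A*B\in\Compl_\Omega$ for skew $A,B\in\Compl_\Omega$. Indeed, the path \eqref{path} then lies in $\Compl_\Omega$ and, being connected, in $X$.

The restriction of $\Omega$ to $E_+$ is an $AB$-invariant linear form on $E_+\otimes E_+$. Each eigenvalue of $AB$ on $E_+\otimes E_+$ is a product of two numbers in the open upper half-plane, and so differs from $1$. Hence $\Omega$ vanishes on $E_+=W_{A*B}$, and (b) applies. This proves part (2). \qed

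\section{A bound on the number of lines}\label{sec-four}

Theorem \ref{four} follows from Proposition \ref{generic} with $m=2$ and the next statement.

\begin{prop}
If $A,B\in\Compl$ induce the same orientation, then some $C\in\Compl$ is skew to both.
\end{prop}

\begin{proof}
Choose a maximal flag of subspaces invariant under both $A$ and $B$, and split it as $V_\RR=V_1\oplus\dots\oplus V_r$, so that $A$ and $B$ are block upper triangular. Conjugate the pair by the operator equal to $t^{-k}$ on $V_k$, and let $t\to0^+$. The pair tends to its block diagonal part, whose two members still induce the same orientation. The existence of $C$ is an open and conjugation invariant condition on $(A,B)$, so it is enough to treat the limit. We may thus assume that each $V_k$ is invariant and has no proper nonzero invariant subspace.

Two complex structures $A,B$ fail to be skew exactly when $Bv=\lambda Av$ for some $v\neq0$ and some real $\lambda\neq0$. In that case the plane $\langle v,Av\rangle$ is invariant under both. Hence $A$ and $B$ are skew on the sum $V'$ of those $V_k$ that have dimension greater than $2$. On $V'$ take $C=A*B$, which anticommutes with $A$ and $B$ and so is skew to both. The two resulting twistor lines also show that $\dim V'$ is divisible by $4$ and that $A,B$ orient $V'$ alike.

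The remaining $V_k$ are planes. Their number is even, and so is the number of them that $A$ and $B$ orient differently. Group them in pairs $P,Q$ so that the two orientations agree on both planes or on neither. For each pair choose an isomorphism $f\colon P\to Q$ that reverses the $A$-orientations; it then reverses the $B$-orientations as well. Put $C=f$ on $P$ and $C=-f^{-1}$ on $Q$.

Suppose that $C(p+q)=\lambda A(p+q)$ with $p\in P$, $q\in Q$ not both zero and $\lambda\neq0$ real. Then $Cp=\lambda Aq$ and $Cq=\lambda Ap$. So $p,q\neq0$ and
\[
f(p)=\lambda Aq,\qquad f(Ap)=-\lambda^{-1}q.
\]
Thus $f$ has determinant $1$ in the bases $(p,Ap)$ and $(q,Aq)$, a contradiction. Hence $C$ is skew to $A$ on $P\oplus Q$, and likewise to $B$. The direct sum of all these structures $C$ is as required.
\end{proof}

\begin{rem}
For no $n$ do two lines always suffice, even without genericity. Write $V_\RR=P\oplus P'$ with $\dim P=2$. Let $A$ and $B$ preserve both summands, agree on $P'$, and be distinct but equally oriented on $P$. Then $N=A-B$ is invertible on $P$, so $N^2$ has image $P$. Suppose that $D$ lies on a twistor line with $A$ and on one with $B$. Then $DN+ND$ is a scalar, so $D$ commutes with $N^2$ and preserves $P$. Since $\HH$ cannot act on a plane, this forces $D=\pm A$ and $D=\pm B$, whereas $A\neq\pm B$.
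\end{rem}

\end{document}
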